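# The M2-M5 Brane System at Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the solutions of the generalized Nahm equation for M2-branes ending on M5-branes, in the form it takes in the $U(N)\times U(M)$ membrane theory, for all $N$ and $M$. Every singularity is asymptotic to a sum of fuzzy funnels. On a half-line with $M\geq N$, the solutions modulo $U(M)$ correspond one-to-one with those of Nahm's equation, and we give the inverse map in terms of zero modes. On an interval, any two admissible funnels can be joined, and the solutions joining them form an explicit smooth affine variety. For $N$ membranes between two five-branes it has real dimension $4N$. We also determine which fuzzy sphere vacua in the two-scalar sector of the mass-deformed theory are connected by BPS walls.

## 1 Introduction

D-strings ending on D3-branes are governed by Nahm's equation [2, 3], whose solutions are known for any number of strings. Donaldson identified the configurations between two D3-branes with rational maps [4], and Kronheimer related solutions on a half-line to nilpotent orbits [5]. Our aim is a comparably complete description of membranes ending on five-branes.

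Basu and Harvey [1] proposed a cubic analogue of Nahm's equation for this system. They found one solution, a fuzzy funnel, and matched it at large $N$ to the self-dual string [6]. They left open the relation to Nahm's equation, the solutions on a finite interval, and the moduli space. Their proposal led to Lagrangians for multiple membranes [7, 8]. The form of the equation that holds for any number of membranes was then derived from the ABJM action [9, 10, 11], and this is the form we study.

Several partial answers are known.

- Nogradi found special solutions of the original equation on an interval [12].
- Hanaki and Lin recovered Nahm's equation in a limit of large expectation value [11].
- Gustavsson, and Nosaka and Terashima, showed that bilinears in the membrane fields obey Nahm's equation exactly [13].
- Sakai and Terashima found a Lax pair and the general solution for two membranes, and observed that in this case one set of Nahm data essentially determines the solution [14]. At higher rank their method leaves a constraint to be solved case by case.
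- Bielawski related the two equations locally, for Nahm data already given as bilinears. He showed that the flow preserves complex orbits and is linear on an equivariant Jacobian [15].

To our knowledge, existence and uniqueness under five-brane boundary conditions have not been established beyond rank two. We prove them for all ranks.

We borrow several ideas. The zero-mode identity of Section 3.3 is a half-line version of the completeness argument in Nahm's construction [3]. The convexity method is Donaldson's [4], and the use of slices at a pole is Kronheimer's [5]. The varieties we obtain are of the kind familiar from bows and boundary conditions, where two Nahm systems are coupled by a bifundamental field at a single point [16]. Here the bifundamental must solve a differential equation, and stay regular, along the whole interval. The monotonicity formula (B.1) is what makes this possible to prove.

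Section 2 collects the facts we need about the D1-D3 system. Section 3 treats singularities, semi-infinite membranes and suspended membranes in turn. We close with open problems. Two appendices contain the estimates.

## 2 Review of the D1-D3 system

Nahm's equation for Hermitian $N\times N$ matrices is $\dot T_i+\frac i2\epsilon_{ijk}[T_j,T_k]=0$, where a dot denotes $d/ds$. With $\alpha=T_3$ and $\beta=\frac12(T_1+iT_2)$ it reads

$$\dot\beta=[\alpha,\beta],\qquad \dot\alpha=2[\beta,\beta^\dagger].\tag{1}$$

Define

$$\Sigma=\begin{pmatrix}-\alpha&2\beta\\2\beta^\dagger&\alpha\end{pmatrix},\qquad D=T_1^2+T_2^2+T_3^2,$$

and let $N\times N$ matrices act on $\mathbb C^2\otimes\mathbb C^N$ through the second factor. Then (1) holds if and only if $\dot\Sigma+\Sigma^2$ acts on the second factor alone, and in that case

$$\dot\Sigma+\Sigma^2=D.\tag{2}$$

We write $|X|^2={\rm Tr}\,X^\dagger X$, and $\|X\|$ for the operator norm.

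Strings end at a pole,

$$\alpha\sim-\frac h{2s},\qquad\beta\sim\frac e{2s},\qquad f=e^\dagger,\quad[e,f]=h,\quad[h,e]=2e.\tag{3}$$

The dimensions of the irreducible components of this triple form a partition $\lambda$ of $N$, with $\#\lambda$ parts. We fix one triple $(e_\lambda,h_\lambda,f_\lambda)$ of each type. Let $\mathfrak g_j$ be the eigenspaces of ${\rm ad}\,h_\lambda$, let $\mathcal O_\lambda$ be the conjugacy class of $e_\lambda$, and let

$$S_\lambda=e_\lambda+\ker{\rm ad}\,f_\lambda$$

be the Slodowy slice. Its dimension is $d(\lambda)=\sum_j(\lambda_j')^2$, where $\lambda'$ is the transposed partition. We use three standard facts.

**(S1)** $S_\lambda$ is transverse to every conjugacy class that it meets [17, §2.2].

**(S2)** Each element of $e_\lambda+\mathfrak g_{\leq1}$ is conjugated into $S_\lambda$ by exactly one element of the group $1+\mathfrak g_{<0}$, which depends on it polynomially [17, Lemma 2.1].

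**(S3)** The characteristic polynomial identifies $S_{(N)}$ with the monic polynomials of degree $N$ [18]. The lowest weight vector is cyclic for every element of $S_{(N)}$.

For irreducible poles at both ends of an interval, the moduli space consists of the based rational maps of degree $N$ [4]. On $(0,\infty)$, consider solutions with residue $(e_\lambda,h_\lambda)$ at $0$ for which $2s(-\alpha,\beta)$ tends at infinity to some $(h,e)$ of type $\mu$. Kronheimer's theorem [5] puts these in bijection with $\mathcal O_\mu\cap S_\lambda$, and the point assigned to a solution is conjugate to $\beta(s)$. This set is nonempty exactly when $\lambda\leq\mu$ in the dominance order.

## 3 The M2-M5 system

### 3.1 The generalized Nahm equation

Let $Y^1,Y^2$ be the complex $N\times M$ scalars along the five-brane. We set the other two scalars to zero, gauge away the connection along $s$, and absorb the Chern-Simons level by a rescaling. The BPS equation is [9, 10, 11]

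$$\dot Y^a=Y^bY^{b\dagger}Y^a-Y^aY^{b\dagger}Y^b.\tag{4}$$

For $N=M=2$ this is the Basu-Harvey equation on the three-algebra of the smallest fuzzy three-sphere [7, 8].

Put $P=Y^aY^{a\dagger}$ and $Q=Y^{a\dagger}Y^a$. Then (4) is the gradient flow $\dot Y=\nabla W$ of $W=\frac14({\rm Tr}P^2-{\rm Tr}\,Q^2)$. We shall use Łojasiewicz's theorem that a bounded trajectory of a polynomial gradient flow converges to a critical point [19]. The equation is invariant under $U(N)\times U(M)$ and under $SU(2)$ rotations of the index $a$. We call the latter changes of *frame*.

Set $A=Y^1$, $B=Y^{2\dagger}$ and

$$\alpha=B^\dagger B-AA^\dagger,\quad\beta=AB,\qquad\gamma=BB^\dagger-A^\dagger A,\quad\delta=BA.$$

Equation (4) becomes

$$\dot A=\alpha A-A\gamma,\qquad\dot B=\gamma B-B\alpha.\tag{5}$$

It has a reflection symmetry $(A,B)(s)\mapsto(B,A)(\ell-s)$. This exchanges $N$ with $M$, and $(\alpha,\beta)$ with $(-\gamma,\delta)$.

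Stacking $Y^1$ and $Y^2$ into a $2N\times M$ matrix $Y$, we have

$$2YY^\dagger=P+\Sigma,\qquad\dot Y=\tfrac12(P-\Sigma)Y.\tag{6}$$

Differentiating the first relation gives $\dot P+\dot\Sigma=P^2-\Sigma^2$. Hence $(\alpha,\beta)$ solves Nahm's equation, as found in [13], and

$$\dot P=P^2-D.\tag{7}$$

We call $(\alpha,\beta)$ the Nahm data of $Y$. A change of frame rotates the $T_i$. By reflection, $(\gamma,\delta)$ also solves (1).

For a constant solution the $T_i$ commute, and (7) gives $P=\sqrt D$. In a joint eigenbasis, $P+\Sigma$ is then a sum of $2\times2$ blocks of rank at most one. Constant solutions therefore have the form

$$Y^a=\sum_iy_i^a\,v_iw_i^\dagger,\qquad0\neq y_i\in\mathbb C^2,\tag{8}$$

with $\{v_i\}$ and $\{w_i\}$ orthonormal. Appendix A shows that these are the only solutions on the whole line. Up to translation and reflection, it remains to treat $(0,\infty)$ and $(0,\ell)$.

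### 3.2 Singularities and the self-dual string

A funnel is a solution of the form $Y=G/\sqrt{2s}$. Irreducible funnels of size $n\times(n-1)$ were found in [9, 10], and their $SU(2)$ structure was analyzed in [20]. If $N-\#\lambda\leq M$, let $G_\lambda$ be the direct sum of the funnels of sizes $\lambda_i\times(\lambda_i-1)$, padded with zero columns. No other singularity can occur.

**Theorem 1.** *Let $Y$ solve (4) on $(0,s_1)$. As $s\to0$, $\sqrt{2s}\,Y$ converges to a $U(N)\times U(M)$ transform of some $G_\lambda$ with $N-\#\lambda\leq M$. The Nahm data have the form (3), of type $\lambda$, with errors $O(s^{\kappa-1})$ for some $\kappa>0$. The solution extends through $s=0$ if and only if $\lambda=(1^N)$.*

*Proof.* By Appendix A, either $Y$ extends through $0$, or $s|Y|^2$ stays between two positive constants. Put $s=e^{-2t}$ and $Z=\sqrt{2s}\,Y$. Then

$$\frac{dZ}{dt}=-\nabla\left(\tfrac12|Z|^2+W(Z)\right).\tag{9}$$

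Since $Z$ is bounded as $t\to\infty$, it converges to a critical point, which is nonzero exactly when $Y$ is singular. Appendix A shows that the critical points are the transforms of the $G_\lambda$.

For the rate we argue as in [5]. The matrices $sT_i$ follow a gradient flow in $t$ whose critical points are the representations of $su(2)$. The kernel of the Hessian consists of Lie algebra cocycles. By Whitehead's lemma these are tangent to the $U(N)$ orbit, so the critical set is nondegenerate in the sense of Bott. Convergence is therefore exponential in $t$. The constants are uniform for trajectories that start close to a given critical point and converge to it. ∎

Define the radius by $R^2=|Y|^2/N$. Since $|G_\lambda|^2=\sum_i\lambda_i(\lambda_i-1)$, every solution with a single five-brane, $\lambda=(N)$, obeys

$$s=\frac{N-1}{2R^2}\,\bigl(1+o(1)\bigr)\qquad(s\to0).$$

The self-dual string profile, checked on the exact funnel in [1, 9, 11], thus holds for all such solutions.

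### 3.3 Semi-infinite membranes

Let $T$ solve Nahm's equation on $(0,\infty)$. Let the columns of $\psi$ be a basis for the solutions of $\dot\psi=-\Sigma\psi$ that are square integrable at infinity, and put

$$\Gamma(s)=\int_s^\infty\psi^\dagger\psi.$$

Let $r\leq N$ be the largest rank of $\beta$ over all frames. By (1) it is independent of $s$.

**Theorem 2.** *The matrix $\psi$ has $r$ columns. A solution of (4) on $(0,\infty)$ with Nahm data $T$ exists if and only if $r\leq M$. It is unique up to a constant element of $U(M)$, and it satisfies*

$$YY^\dagger=\tfrac12\,\psi\,\Gamma^{-1}\psi^\dagger.\tag{10}$$

*In particular, for $M\geq N$, solutions of (4) on the half-line modulo $U(M)$ are in bijection with solutions of Nahm's equation on the half-line.*

*Proof.* Let $n$ be the number of columns of $\psi$. We prove the theorem with $n$ in place of $r$, and then show that $n=r$.

*Existence.* Let $\chi$ be a smooth $\mathbb C^2\otimes\mathbb C^N$-valued function on $[s,\infty)$ that vanishes for large argument, and write $\chi_0=\chi(s)$. Integrating by parts and using (2),

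$$\int_s^\infty|\dot\chi-\Sigma\chi|^2=\int_s^\infty\left(|\dot\chi|^2+\chi^\dagger D\chi\right)+\chi_0^\dagger\Sigma(s)\chi_0.\tag{11}$$

Take the infimum at fixed $\chi_0$. The integral on the right treats the two spinor components separately and identically. Its infimum is therefore $\chi_0^\dagger P(s)\chi_0$ for some $N\times N$ matrix $P(s)\geq0$.

On the left, the functions $\dot\chi-\Sigma\chi$ with $\chi_0=0$ form a subspace of $L^2(s,\infty)$ whose orthogonal complement is spanned by the columns of $\psi$. The infimum is thus the squared norm of the projection onto those columns. Since $\int_s^\infty\psi^\dagger(\dot\chi-\Sigma\chi)=-\psi(s)^\dagger\chi_0$, we obtain

$$\psi\,\Gamma^{-1}\psi^\dagger=P+\Sigma.\tag{12}$$

If $M\geq n$, choose an $n\times M$ matrix $m$ with $mm^\dagger=\frac12\Gamma^{-1}$ at one point, and propagate it by the linear equation

$$\dot m=\tfrac12\Gamma^{-1}\psi^\dagger\psi\,m.$$

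Because $\dot\Gamma=-\psi^\dagger\psi$, the matrices $mm^\dagger$ and $\frac12\Gamma^{-1}$ solve the same linear equation, and so agree everywhere. Then $Y=\psi m$ satisfies (10) and $\dot Y=(YY^\dagger-\Sigma)Y$. By (12) these are the relations (6). Hence $Y$ solves (4) with Nahm data $T$.

*Uniqueness.* Any solution with Nahm data $T$ gives a solution $P\geq0$ of (7). Solve $\dot\xi=-P\xi$ with $\xi(s_1)=v$. Then $\xi$ is bounded on $[s_1,\infty)$, and $\ddot\xi=D\xi$.

The difference $\zeta$ of the functions $\xi$ obtained from two solutions also obeys $\ddot\zeta=D\zeta$. So $|\zeta|^2$ is convex, bounded and zero at $s_1$, and must vanish. Hence $P(s_1)v=-\dot\xi(s_1)$ depends only on $T$.

It follows that every solution satisfies (10). The right side of (10) has rank $n$, so $M\geq n$. Moreover (10) fixes the initial value $Y(s_1)$ up to $U(M)$.

*The rank.* Take the solution with $M=n$, so that $Y$ is injective. Clearly $r\leq n$. By Appendix A, $Y$ is bounded at infinity, so it converges to a constant solution (8). Choose a frame in which all $y_i^1$ and $y_i^2$ are nonzero. Then $\ker A(\infty)=\ker B(\infty)^\dagger$.

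Suppose that $Aw=0$ at some point, with $w\neq0$, and propagate $w$ by $\dot w=\gamma w$. By (5), $Aw$ remains zero. The vector $v=B^\dagger w$ is then nonzero, and

$$\dot w=Bv,\qquad\dot v=Pv.$$

Using $v^\dagger Pv\geq|Bv|^2\geq|v|^4/|w|^2$, we find

$$\frac d{ds}\frac{|v|^2}{|w|^2}=\frac{2v^\dagger Pv}{|w|^2}-\frac{2|v|^4}{|w|^4}\geq0.$$

A limit point of $w/|w|$ at infinity therefore lies in $\ker A(\infty)$ but not in $\ker B(\infty)^\dagger$, a contradiction. So $A$ is injective. The frame $(Y^2,-Y^1)$ shows that $B^\dagger$ is injective too. Hence $\beta=AB$ has rank $n$. ∎

Theorem 2 also applies to domain walls. Up to conventions, (9) is the BPS wall equation of the mass-deformed theory with two scalars excited, and the $G_\lambda$ are its vacua [10, 11]. Hanaki and Lin constructed walls ending on the trivial vacuum, and computed the tension that a wall between two arbitrary vacua would have. We can now decide which of these walls exist.

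**Corollary.** *Let $G_\lambda$ and $G_\mu$ be vacua. Consider solutions of (9) that tend to a vacuum of type $\mu$ as $t\to-\infty$, and to a vacuum with triple $(e_\lambda,h_\lambda,f_\lambda)$ as $t\to\infty$. Modulo $U(M)$ they are in bijection with $\mathcal O_\mu\cap S_\lambda$. They exist if and only if $\lambda\leq\mu$.*

*Proof.* The Nahm data of such a wall form one of Kronheimer's solutions. Conversely, such a solution has $\beta\in\mathcal O_\mu$ in every frame. Thus $r=N-\#\mu\leq M$, and Theorem 2 lifts it uniquely up to $U(M)$.

Since $D=O(s^{-2})$, the trial function $\chi(s')=\max(2-s'/s,0)\chi_0$ in the infimum defining $P$ gives $P=O(1/s)$. So $Z$ is bounded and converges at both ends. Its limits are vacua with the prescribed triples. ∎

This is the membrane counterpart of the result of Bachas, Hoppe and Pioline for $\mathcal N=1^*$ walls [21].

### 3.4 Membranes between five-branes

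Let $\lambda$ be a partition of $N$ and $\nu$ a partition of $M$. Define $\mathcal M_{\lambda\nu}(\ell)$ as the set of solutions of (4) on $(0,\ell)$ with

$$\lim_{s\to0}2s\,(\alpha,\beta)=(-h_\lambda,e_\lambda),\qquad\lim_{s\to\ell}2(\ell-s)\,(\gamma,\delta)=(h_\nu,e_\nu),\tag{13}$$

with the topology of locally uniform convergence. By Theorem 1 and its reflection, *every* solution on $(0,\ell)$ is a $U(N)\times U(M)$ transform of an element of exactly one of these sets. Define also

$$\mathcal Z_{\lambda\nu}=\left\{(A_0,B_0)\in{\rm Mat}_{N\times M}\times{\rm Mat}_{M\times N}\;:\;A_0B_0\in S_\lambda,\ B_0A_0\in S_\nu\right\}.$$

**Theorem 3.** *For every $\ell>0$ there is a natural homeomorphism $\mathcal M_{\lambda\nu}(\ell)\to\mathcal Z_{\lambda\nu}$. These spaces are nonempty if and only if*

$$N-\#\lambda\leq M\quad\text{and}\quad M-\#\nu\leq N.\tag{14}$$

*In that case $\mathcal Z_{\lambda\nu}$ is a smooth affine variety of complex dimension $d(\lambda)+d(\nu)-(N-M)^2$.*

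Condition (14) says only that each of the two funnels exists separately. It always holds when $N=M$.

*Proof.* We first construct the map. Levinson's theorem [22, Theorem 1.3.1] states that if $\Lambda$ is constant and diagonal and $R$ is integrable at infinity, then $dg/dt=(\Lambda+R)g$ has a solution $(1+o(1))e^{\Lambda t}$. Theorem 1 lets us apply it at each end, in logarithmic time. We obtain solutions of

$$\dot g_L=\alpha g_L,\qquad\dot g_R=\gamma g_R\tag{15}$$

with

$$g_L=(1+o(1))(2s)^{-h_\lambda/2}\ \text{ at }0,\qquad g_R=(1+o(1))\bigl(2(\ell-s)\bigr)^{-h_\nu/2}\ \text{ at }\ell.\tag{16}$$

By (5), the matrices

$$A_0=g_L^{-1}Ag_R,\qquad B_0=g_R^{-1}Bg_L\tag{17}$$

are constant.

Conjugation by $(2s)^{-h_\lambda/2}$ multiplies $\mathfrak g_j$ by $(2s)^{-j/2}$. Hence (16) fixes $g_L$ up to right multiplication by $1+\mathfrak g_{<0}$, and (13) forces $A_0B_0\in e_\lambda+\mathfrak g_{\leq1}$. By (S2), exactly one choice of $g_L$ puts $A_0B_0$ in $S_\lambda$. Likewise exactly one choice of $g_R$ puts $B_0A_0$ in $S_\nu$. This defines the map.

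The map is continuous. The error bound in Theorem 1 is locally uniform on $\mathcal M_{\lambda\nu}(\ell)$. Levinson's solution, being the fixed point of a contraction, depends continuously on $R\in L^1$, and the correction from (S2) is polynomial. Appendix B proves that the map is bijective with continuous inverse.

The map $(A_0,B_0)\mapsto(A_0B_0,B_0A_0)$ is equivariant under $GL_N\times GL_M$, so by (S1) it is transverse to $S_\lambda\times S_\nu$. This gives smoothness and the dimension.

Theorem 1 shows that (14) is necessary. Conversely, the pairs for which $A_0B_0$ is conjugate into $S_\lambda$ form a Zariski open set, by (S1). Under (14) this set contains the pair defined by $G_\lambda$, so it is nonempty. The same holds for $B_0A_0$ and $S_\nu$. Two nonempty Zariski open subsets of a vector space intersect, and $GL_N\times GL_M$ moves a common point into $\mathcal Z_{\lambda\nu}$. ∎

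Now take $N$ membranes between two single five-branes, so that $M=N$ and $\lambda=\nu=(N)$. The matrices $A_0B_0$ and $B_0A_0$ have the same characteristic polynomial $F$. By (S3), both copies of $\mathbb C^N$ become the module $\mathbb C[z]/(F)$. Since $A_0$ and $B_0$ are module maps, they act as multiplication by polynomials $p$ and $q$. Therefore

$$\mathcal M_{(N)(N)}(\ell)\cong\left\{(F,p,q):\ F\text{ monic of degree }N,\ \ \deg p,\deg q<N,\ \ pq\equiv z\bmod F\right\}.\tag{18}$$

This space has real dimension $4N$. When $F$ has distinct roots $z_i$, a point of (18) is an unordered set of $N$ points $(p(z_i),q(z_i))\in\mathbb C^2$ whose coordinate products $z_i$ are distinct. These are four parameters for each string, as one expects for $N$ self-dual strings in $\mathbb R^4$. The whole space is the transverse Hilbert scheme of $\mathbb C^2$ for the projection $(p,q)\mapsto pq$, in the sense of Atiyah and Hitchin [23].

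For $N=M+1$ and irreducible poles, the two modules are $\mathbb C[z]/(zF)$ and $\mathbb C[z]/(F)$, with $\deg F=M$. Now $A_0$ is multiplication by $zp$ and $B_0$ is multiplication by $q$, and the condition becomes $pq\equiv1\bmod F$. The solutions are thus labelled by the based rational maps $p/F$, which form Donaldson's space of charge $M$ monopoles. For $|N-M|\geq2$, condition (14) excludes irreducible poles at both ends.

## 4 Discussion and Open Problems

Together with (8), Theorems 1–3 account for every solution of (4) at every rank. For this equation they answer the three questions of [1] recalled in the introduction. The reduction to Nahm's equation on the half-line is exact, and requires neither compactification nor large $N$.

Our results are classical and concern the equation derived from the membrane action. We make no claim about the $SO(4)$ covariant equation of [1] on larger fuzzy three-spheres. We have also not divided $\mathcal M_{\lambda\nu}(\ell)$ by the constant unitary transformations that preserve (13), because which of them are gauge symmetries depends on the boundary conditions for the Chern-Simons fields. The map of Theorem 3 is equivariant under them, so any such quotient can be taken on $\mathcal Z_{\lambda\nu}$.

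It would be interesting to find the metric on (18) that governs slowly moving strings, and to compare it with the hyperkähler metric of the corresponding bow [16]. Reconstructing the five-brane fields from the data $(F,p,q)$ also remains open.

## Appendix A: Funnels

**Growth.** Let $\rho=|Y|^2$. Since $W$ is quartic,

$$\dot\rho=8W,\qquad\ddot\rho=8|\nabla W|^2.$$

We claim that along any given solution there are constants $c,\rho_0>0$ such that

$$\ddot\rho\geq c\rho^3\quad\text{whenever }\rho\geq\rho_0.\tag{A.1}$$

Otherwise $Y/|Y|$ would converge, along a sequence with $\rho\to\infty$, to a critical point of $W$ of norm one. The eigenvalues of $\beta$ are conserved in every frame, so this critical point would have nilpotent $\beta$ in every frame. But by (8) its $\beta$ has the eigenvalues $y_i^1\bar y_i^2$, which are nonzero in a generic frame. This proves (A.1).

If $\rho$ is bounded as $s\to0$, the solution extends. If not, convexity shows that $\rho\to\infty$, with $\dot\rho<0$ for small $s$. There $\dot\rho^2-\frac c2\rho^4$ is nonincreasing by (A.1), so $-\dot\rho\geq c'\rho^2$ near $0$ for some $c'>0$. We also have $|\dot\rho|=8|W|\leq C\rho^2$. Integrating $d(1/\rho)/ds$ from $0$ gives

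$$1/C\leq s\rho\leq1/c'.$$

The same argument in the other direction shows that if $\dot\rho>0$ anywhere, then $Y$ blows up at a finite larger value of $s$. So $\rho$ is nonincreasing for a solution on $(0,\infty)$. For a solution on the whole line, reflection shows that $\rho$ is constant, and hence so is $Y$.

**Algebra.** Let $G/\sqrt{2s}$ be a solution. Its Nahm data are exactly of the form (3), since (1) supplies the commutation relations. Let $P$ and $\Sigma$ now denote the matrices built from $G$. Then (6) gives

$$2GG^\dagger=P+\Sigma,\qquad(P-\Sigma+2)G=0.\tag{A.2}$$

Thus $(P-\Sigma+2)(P+\Sigma)=0$. Subtracting the adjoint relation gives $[P,\Sigma]=0$, so $P$ commutes with $e$, $h$ and $f$.

On an irreducible component of dimension $n$, equation (2) gives

$$\Sigma^2-2\Sigma=h^2+2(ef+fe)=n^2-1.$$

Since $\Sigma$ is traceless, it has the eigenvalue $1+n$ with multiplicity $n-1$, and the eigenvalue $1-n$ with multiplicity $n+1$. On the second eigenspace we get $(P+n+1)(P+1-n)=0$. As $P\geq0$, it follows that $P=n-1$ on the whole isotypic component.

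On that component, $GG^\dagger$ is therefore $n$ times the projector onto $\Sigma=1+n$. So the triple determines $GG^\dagger$, and hence determines $G$ up to $U(M)$. We also find

$${\rm rank}\,G=N-\#\lambda,\qquad|G|^2=\sum_i\lambda_i(\lambda_i-1).$$

Conversely, any $G$ with this value of $GG^\dagger$ satisfies (A.2). Such a $G$ exists exactly when $M\geq N-\#\lambda$, and choosing it block by block gives $G_\lambda$.

## Appendix B: The two-point boundary problem

Fix $(A_0,B_0)$. By a *path* we mean a pair of invertible matrix functions $(g_L,g_R)$ for which $a_L=\dot g_Lg_L^{-1}$ and $a_R=\dot g_Rg_R^{-1}$ are Hermitian. A path defines $A=g_LA_0g_R^{-1}$ and $B=g_RB_0g_L^{-1}$, and hence $\alpha,\beta,\gamma,\delta$. Its errors are

$$\varepsilon=\|a_L-\alpha\|+\|a_R-\gamma\|,\qquad E_L=\dot a_L-2[\beta,\beta^\dagger],\qquad E_R=\dot a_R-2[\delta,\delta^\dagger].$$

Call the path *exact* if $\varepsilon=0$. Then (15) holds, $(A,B)$ solves (5), and $E_L=E_R=0$. We must show that each point of $\mathcal Z_{\lambda\nu}$ admits exactly one exact path obeying (16).

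**Comparison.** Compare an exact path, marked by tildes, with an arbitrary path. Put

$$x=\tilde g_Lg_L^{-1},\quad y=\tilde g_Rg_R^{-1},\qquad\phi_L=|x|^2+|x^{-1}|^2,\quad\phi_R=|y|^2+|y^{-1}|^2.$$

Then $\phi_L\geq2N$, with equality exactly when $x$ is unitary, and similarly $\phi_R\geq2M$. We have

$$\dot x=\tilde\alpha x-xa_L,\qquad\dot y=\tilde\gamma y-ya_R,\qquad\tilde Ay=xA,\qquad\tilde Bx=yB.$$

If both paths are exact, then

$$\tfrac12\tfrac d{ds}|x|^2=|\tilde Bx|^2+|xA|^2-|\tilde A^\dagger x|^2-|xB^\dagger|^2,$$

$$\tfrac12\tfrac d{ds}|y|^2=|\tilde B^\dagger y|^2+|yA^\dagger|^2-|\tilde Ay|^2-|yB|^2.$$

The intertwining relations give $\langle\tilde A^\dagger x,yA^\dagger\rangle=|xA|^2$ and $\langle xB^\dagger,\tilde B^\dagger y\rangle=|yB|^2$. Subtracting, we obtain the monotonicity formula

$$\frac d{ds}\left(|x|^2-|y|^2\right)=-2|\tilde A^\dagger x-yA^\dagger|^2-2|xB^\dagger-\tilde B^\dagger y|^2.\tag{B.1}$$

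If the second path is not exact, the right side gains a term bounded by $2\varepsilon(|x|^2+|y|^2)$. The same computation applies to the inverses, so

$$\dot\phi_L-\dot\phi_R\leq2\varepsilon\,(\phi_L+\phi_R).\tag{B.2}$$

Next we derive a form of Donaldson's convexity inequality. Define operators on matrices by $\mathcal LX=\tilde\alpha X-Xa_L$ and $\mathcal BX=\tilde\beta X-X\beta$. Then $\mathcal L$ is self-adjoint, and

$$\dot x=\mathcal Lx,\qquad\mathcal Bx=0,\qquad\dot{\mathcal L}X=2[\mathcal B,\mathcal B^\dagger]X-XE_L.$$

Hence

$$\frac{d^2}{ds^2}|x|^2=4|\dot x|^2+4|\mathcal B^\dagger x|^2-2\langle x,xE_L\rangle.$$

Adding the corresponding identity for $x^{-1}$, and then using the Cauchy-Schwarz inequality, gives

$$\ddot\phi_L\geq4|\dot x|^2+4\left|\tfrac d{ds}x^{-1}\right|^2-2\|E_L\|\phi_L,\qquad\frac{d^2}{ds^2}\log\phi_L\geq-2\|E_L\|.\tag{B.3}$$

The same inequalities hold for $\phi_R$, with $y$ and $E_R$.

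**Uniqueness.** Suppose both paths are exact, that $\phi_L\to2N$ at the left end of an interval, and that $\phi_R\to2M$ at the right end. Both functions are convex by (B.3), so $\dot\phi_L\geq0\geq\dot\phi_R$. By (B.2) both are constant. Then (B.3) shows that $x$ and $y$ are constant unitary matrices.

If both paths obey (16), then $x\to1$ at $0$ and $y\to1$ at $\ell$. Hence $x=y=1$, and the map of Theorem 3 is injective.

**An a priori bound.** Let $(A_0,B_0)\in\mathcal Z_{\lambda\nu}$, and take as reference path

$$g_L=(2s)^{-h_\lambda/2},\qquad g_R=\bigl(2(\ell-s)\bigr)^{-h_\nu/2}.$$

For this path $\beta=e_\lambda/2s+b(s)$ with $b(s)\in\ker{\rm ad}f_\lambda$. The function $b$ is bounded because $\ker{\rm ad}f_\lambda\subset\mathfrak g_{\leq0}$. Since $[b,f_\lambda]=0=[e_\lambda,b^\dagger]$, we find $E_L=-2[b,b^\dagger]$. The same reasoning applies to $E_R$. Thus $2\|E_L\|$ and $2\|E_R\|$ are bounded by a constant $C$ on all of $(0,\ell)$, while $\varepsilon(s)$ is continuous there.

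Consider an exact path on $[\eta,\ell-\eta]$, where $0<\eta<\ell/4$, with

$$x(\eta)=1,\qquad y(\ell-\eta)=1.\tag{B.4}$$

The function $u=\log(\phi_L/2N)$ is nonnegative, vanishes at $\eta$, and has $\ddot u\geq-C$. Hence $u(s)\leq(s-\eta)(\dot u(s)+C\ell)$, and so $\dot u\geq u/\ell-C\ell$. Likewise $v=\log(\phi_R/2M)$ obeys $-\dot v\geq v/\ell-C\ell$. Inserting these in (B.2),

$$\phi_L\left(\frac u\ell-C\ell-2\varepsilon\right)+\phi_R\left(\frac v\ell-C\ell-2\varepsilon\right)\leq0.\tag{B.5}$$

Each term is bounded below and tends to $+\infty$ with its $\phi$. So (B.5) bounds $\phi_L(s)$ and $\phi_R(s)$ in terms of $\varepsilon(s)$, $C$, $\ell$, $N$ and $M$, independently of $\eta$.

**Existence on $[\eta,\ell-\eta]$.** Replace $(A_0,B_0)$ by $\tau(A_0,B_0)$ with $\tau$ real. Exact paths are the solutions of a first order system that is invariant under constant left multiplication by $U(N)\times U(M)$. Fix $\tilde g_L(\eta)=g_L(\eta)$, and consider the shooting map

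$$\bigl(\tau,[\tilde g_R(\eta)]\bigr)\longmapsto\bigl(\tau,[\tilde g_R(\ell-\eta)]\bigr).$$

It is defined and continuous on the open subset of $\mathbb R\times(U(M)\backslash GL_M)$ where the solution reaches $\ell-\eta$. It is injective by the uniqueness argument, and therefore open by invariance of domain.

The set of $\tau$ for which $(\tau,[g_R(\ell-\eta)])$ lies in the image is thus open, and it contains $\tau=0$. It is also closed. On this compact interval the errors of the reference path are bounded locally uniformly in $\tau$, so (B.5) confines the exact paths to a compact subset of $GL_N\times GL_M$.

Hence $\tau=1$ belongs to the set. Multiplying $\tilde g_R$ by a constant unitary matrix then gives (B.4).

**The limit $\eta\to0$.** By (B.5) and the differential equation, a subsequence of these paths converges locally uniformly to an exact path on $(0,\ell)$. It remains to control the ends.

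Since $\ddot u\geq-C$ and $u(\eta)=0$, the bound on $u(\ell/2)$ bounds $\phi_L$ on all of $[\eta,\ell/2]$, uniformly in $\eta$. Also $\dot\phi_L(\eta)\geq0$, so

$$\int_\eta^{\ell/2}\left(\tfrac\ell2-s\right)\ddot\phi_L\,ds\leq\phi_L(\ell/2).$$

With (B.3), this gives $\int_\eta^{\ell/4}|\dot x|^2\leq C'$ for a constant independent of $\eta$. Therefore

$$|x(s)-1|\leq\sqrt{C's}\qquad(s\leq\ell/4).\tag{B.6}$$

This estimate passes to the limit, as does its counterpart for $y$ at $\ell$. So the limiting path obeys (16).

In particular $2s\tilde\beta\to e_\lambda$, and Theorem 1 then gives $2s\tilde\alpha\to-[e_\lambda,e_\lambda^\dagger]=-h_\lambda$. The right end is treated in the same way. The solution therefore lies in $\mathcal M_{\lambda\nu}(\ell)$ and is mapped to $(A_0,B_0)$, which proves surjectivity.

Finally, the bounds obtained from (B.5) and (B.6) are locally uniform in $(A_0,B_0)\in\mathcal Z_{\lambda\nu}$. Given a convergent sequence of data, every subsequence of the corresponding paths has a further subsequence converging to an exact path for the limiting data that obeys (16). That path is unique, so the inverse map is continuous. This completes the proof of Theorem 3.
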